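\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Curv}{\mathcal{C}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\fd}{fd}

\title{On the fixed point dimension of $\Mod(\Sigma_g)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridson and Vogtmann asked for the least dimension of a complete CAT(0) space on which the mapping class group of a closed surface of genus $g$ acts without a global fixed point. For $g \geq 3$ we answer this question among semisimple actions with discrete orbits in which pseudo-Anosov classes have no fixed points: the least dimension is $6g-6$, so the Weil--Petersson completion of Teichm\"uller space is optimal. For arbitrary isometric actions we prove the lower bound $\max\{g, \frac{5}{3}(g-5)\}$. This improves Bridson's bound $g$ when $g \geq 13$, and removes its hypothesis of semisimplicity. The improvement comes from periodic mapping classes and the configurations of curves which they permute.
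\end{abstract}

\maketitle

\section{Introduction}

Fixed point theorems for the mapping class group $\Mod(\Sigma_g)$ of a closed oriented surface of genus $g$ go back to Culler and Vogtmann \cite{CV96}, who showed that for $g \geq 2$ it fixes a point in every action on an $\mathbb{R}$-tree. Farb \cite{Far09} developed a higher dimensional theory, in which trees are replaced by CAT(0) spaces and the main tool is Helly's theorem. In the opposite direction, $\Mod(\Sigma_g)$ acts without a global fixed point on the Weil--Petersson completion of Teichm\"uller space, a complete CAT(0) space of dimension $6g-6$ \cite{Mas76, Wol03, Yam04}.

Let $\fd(g)$ denote the least dimension of a complete CAT(0) space on which $\Mod(\Sigma_g)$ acts by isometries without a global fixed point. Bridson and Vogtmann \cite{BV06} asked for the value of this number, and of its analogue for $\Out(F_n)$. The strongest earlier result that we know of is the following \cite{Bri10, Bri12}.

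\begin{thm}[Bridson] \label{thm:Bridson}
Every action of $\Mod(\Sigma_g)$ by semisimple isometries on a complete CAT(0) space of dimension less than $g$ has a global fixed point.
\end{thm}

Bridson applies Helly's theorem to the fixed sets of Dehn twists, and makes use of many commuting conjugates of a subgroup at once. Semisimplicity ensures that these fixed sets are non-empty. It excludes natural examples such as the action on the Siegel upper half space, so Theorem \ref{thm:Bridson} does not by itself give a bound on $\fd(g)$.

In this paper we work with the sublevel sets of displacement functions in place of fixed sets. These are available for every action. They also carry more information, since the levels can be varied. This leads to our first result, which is proved as Theorem \ref{thm:general} in Section \ref{sec:general}.

\begin{thmx} \label{thmA}
Let $g \geq 3$. If $\Mod(\Sigma_g)$ acts by isometries on a complete CAT(0) space $X$ without a global fixed point, then
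\[ \dim X \geq \max\Bigl\{\, g, \ \tfrac{5}{3}(g-5) \,\Bigr\}. \]
\end{thmx}

In particular $\fd(g)$ grows linearly with $g$. We follow Bridson's strategy of packing the surface with copies of a subsurface, and add two arguments involving periodic mapping classes. The first uses a root of the full twist in a braid group to gain one dimension over Helly's theorem. The second uses a rotation of order $g$ to deal with subsurfaces which are too large to be packed efficiently.

The action on the Weil--Petersson completion has two further properties: its orbits are discrete, and no pseudo-Anosov class fixes a point. For actions of this kind we determine the least dimension exactly. The following is proved as Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\begin{thmx} \label{thmB}
Let $g \geq 3$, and let $\Mod(\Sigma_g)$ act by isometries on a complete CAT(0) space $X$. Assume one of the following:
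\begin{enumerate}[\rm (i)]
\item the action is semisimple with discrete orbits, and no pseudo-Anosov class fixes a point;
\item there is an $\varepsilon>0$ such that, for every $x \in X$, the elements moving $x$ by less than $\varepsilon$ generate a subgroup containing no pseudo-Anosov class.
\end{enumerate}
Then $\dim X \geq 6g-6$. In both cases the bound is attained.
\end{thmx}

For comparison, the curve complex has dimension $3g-4$, and there is a classifying space for proper actions of dimension $4g-5$ \cite{AM14}. Nevertheless, Theorem \ref{thmB} shows that a CAT(0) complex with finitely many shapes which is equivariantly quasi-isometric to the curve graph or the pants graph must have dimension at least $6g-6$ (Corollary \ref{cor:complexes}). Despotovic \cite{Des06} obtained the same number as a lower bound for proper actions on contractible manifolds. Our spaces need not be locally compact, and the actions need not be proper. If we drop discreteness and only ask that pseudo-Anosov classes have positive translation length, we get the intermediate bound $2g-1$ (Proposition \ref{prop:positive}).

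We do not determine $\fd(g)$ itself. The question of Bridson and Vogtmann is answered here for the actions in Theorem \ref{thmB}, while for arbitrary actions the answer is only found up to a bounded factor. The final section describes the remaining gap.

\section{Preliminaries from CAT(0) geometry} \label{sec:prelim}

Our reference for CAT(0) spaces is \cite{BH99}. Throughout, $X$ is a non-empty complete CAT(0) space and all actions are by isometries. By $\dim X$ we mean the supremum of the covering dimensions of the compact subsets of $X$. This is at most the covering dimension of $X$, so our lower bounds apply to that as well. We need three results about such spaces.
\begin{enumerate}[(F1)]
\item If $U \subseteq X$ is open, then $H_k(X,U;\Q)=0$ for $k>\dim X$ \cite[Theorem A]{Kle99}.
\item An ultralimit of complete CAT(0) spaces of dimension at most $d$ is a complete CAT(0) space of dimension at most $d$ \cite[Lemma 11.1]{Lyt05}.
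\item Every finite tuple of points in $X$ has a barycentre, which is independent of the ordering and equivariant for isometries. The barycentres of $(x_1,\dots,x_m)$ and $(y_1,\dots,y_m)$ are at distance at most $\max_i d(x_i,y_i)$ \cite[Theorem 6.3]{Stu03}.
\end{enumerate}

Let a group $G$ act on $X$. For $\gamma \in G$ the \emph{displacement function} $d_\gamma(x)=d(x,\gamma x)$ is continuous and convex. Its infimum is the \emph{translation length} of $\gamma$, and $\gamma$ is \emph{semisimple} if the infimum is attained. If $C$ is a non-empty closed convex $\gamma$-invariant set, then the nearest point projection onto $C$ is $1$-Lipschitz and commutes with $\gamma$. Hence it does not increase $d_\gamma$.

For a finite subset $S \subseteq G$ we write
\[ d_S(x)=\max_{s \in S} d_s(x), \qquad \mu(S)=\inf_{x \in X} d_S(x). \]

\begin{defn}
A subset of $G$ is \emph{neutral} if $\mu(S)=0$ for each of its non-empty finite subsets $S$.
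\end{defn}

Since $d_{\gamma\gamma'} \leq d_\gamma+d_{\gamma'}$ and $d_{\gamma^{-1}}=d_\gamma$, a subset is neutral if and only if the subgroup it generates is neutral. Neutrality is preserved by conjugation.

\begin{lem} \label{lem:finite index}
If a subgroup $H \leq G$ has a neutral subgroup $K$ of finite index, then $H$ is neutral.
\end{lem}

\begin{proof}
Let $h_1,\dots,h_m$ represent the left cosets of $K$, and let $S \subseteq H$ be finite. For $s \in S$ write $sh_i=h_{s(i)}k_{s,i}$, where $i \mapsto s(i)$ is a permutation and $k_{s,i} \in K$. Choose $x$ which is moved less than $\varepsilon$ by all the $k_{s,i}$. By (F3), each $s \in S$ moves the barycentre of $(h_1x,\dots,h_mx)$ less than $\varepsilon$.
\end{proof}

The next lemma is a standard rescaling argument (see e.g.\ \cite{Gro03}).

\begin{lem} \label{lem:rescale}
Suppose a finitely generated group $G$ acts on $X$ without a global fixed point. Then $G$ has an action on a complete CAT(0) space of dimension at most $\dim X$ for which $G$ is not neutral.
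\end{lem}

\begin{proof}
Let $S$ be a finite generating set, so that $d_S>0$ everywhere. For each $n \geq 1$ there is a point $x_n$ such that $d_S \geq \frac12 d_S(x_n)$ on the ball of radius $n\,d_S(x_n)$ about $x_n$. Otherwise, repeatedly moving to a point where $d_S$ is halved would produce a Cauchy sequence converging to a fixed point. Divide the metric by $d_S(x_n)$ and take an ultralimit with basepoints $x_n$. The generators move the basepoints by at most $1$, so $G$ acts on the ultralimit, and there $d_S \geq \frac12$ everywhere. The dimension is bounded by (F2).
\end{proof}

All curves in this paper are essential simple closed curves, and $T_c$ is the Dehn twist about $c$. We use the following theorem of Bridson \cite{Bri10}, which has no semisimplicity hypothesis.

\begin{thm}[Bridson] \label{thm:twists}
If $g \geq 3$, then in every action of $\Mod(\Sigma_g)$ on a complete CAT(0) space, every Dehn twist has translation length zero.
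\end{thm}

\section{Displacement functions and their nerves} \label{sec:nerves}

In this section $G$ is any group acting on $X$. We attach to each subgroup a number which bounds $\dim X$ from below and is superadditive for commuting subgroups. The corresponding arguments for fixed sets are due to Farb \cite{Far09} and Bridson \cite{Bri12}.

\begin{defn}
Let $H \leq G$. A \emph{sublevel set of $H$} is a finite intersection of sets of the form $\{d_h<r\}$, where $h \in H$ and $r>0$. We let $\lambda(H)$ be the supremum of the integers $k \geq 1$ for which some finite family of sublevel sets of $H$ has a nerve $K$ with $\widetilde{H}_{k-1}(K;\Q) \neq 0$. If there is no such $k$, we put $\lambda(H)=0$.
\end{defn}

Sublevel sets are open and convex. The number $\lambda(H)$ is monotone in $H$ and invariant under conjugation.

\begin{lem} \label{lem:commuting}
Suppose $H$ and $H'$ are commuting subgroups of $G$. Then every non-empty sublevel set of $H$ meets every non-empty sublevel set of $H'$. In particular, if $H$ and $H'$ are neutral, then so is $HH'$.
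\end{lem}

\begin{proof}
Let $U$ and $U'$ be the two sets, where $U'$ is defined using $h_1,\dots,h_m \in H'$. Choose $y \in U'$ and let
\[ C=\{x \in X \mid d_{h_i}(x) \leq d_{h_i}(y) \text{ for all } i\} \subseteq U'. \]
This set is non-empty, closed, convex and $H$-invariant. The projection onto $C$ therefore carries $U$ into $U \cap U'$.
\end{proof}

\begin{prop} \label{prop:lambda}
Let $H, H' \leq G$.
\begin{enumerate}[\rm (i)]
\item We have $\lambda(H) \leq \dim X$.
\item If $H$ and $H'$ commute, then $\lambda(HH') \geq \lambda(H)+\lambda(H')$.
\item If $m$ sublevel sets of $H$ have empty intersection, and any $m-1$ of them have a common point, then $\lambda(H) \geq m-1$.
\item Let $(P_v)_{v \in V}$ be a finite family of finite subsets of $H$, and let $K$ be the simplicial complex consisting of those $I \subseteq V$ for which $\bigcup_{v \in I}P_v$ is neutral. If $\widetilde{H}_{k-1}(K;\Q) \neq 0$, then $\lambda(H) \geq k$.
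\item If $S \subseteq H$ is a minimal non-neutral set, then $\lambda(H) \geq |S|-1$.
\end{enumerate}
\end{prop}

\begin{proof}
By the nerve lemma, the nerve of a finite family of open convex sets is homotopy equivalent to their union $U$. Since $X$ is contractible, $\widetilde{H}_{k-1}(U;\Q) \cong H_k(X,U;\Q)$, and (i) follows from (F1).

Given a family of sublevel sets of $H$ and one of $H'$, Lemma \ref{lem:commuting} shows that the nerve of the combined family is the join of the two nerves. So (ii) follows from the K\"unneth formula. In (iii) the nerve is a sphere of dimension $m-2$. In (iv) the complex $K$ is the nerve of the sets $\{d_{P_v}<\varepsilon\}$ for all sufficiently small $\varepsilon$. Finally, (v) is (iv) applied to the singletons in $S$.
\end{proof}

\section{Examples} \label{sec:examples}

We record three kinds of actions of $\Mod(\Sigma_g)$, in order to explain the hypotheses of our theorems. We say that an action has \emph{discrete orbits} if for each $x$ there is an $\varepsilon_x>0$ such that $d_\gamma(x)<\varepsilon_x$ implies $\gamma x=x$.

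\begin{lem} \label{lem:uniform}
Suppose a group $G$ acts on $X$ with discrete orbits, and $Z \subseteq X$ is the union of the translates of a compact set. Then there is an $\varepsilon>0$ such that, for each $z \in Z$, the elements moving $z$ by less than $\varepsilon$ have a common fixed point.
\end{lem}

\begin{proof}
If $d(x,z)<\varepsilon_x/4$ and $d_\gamma(z)<\varepsilon_x/2$, then $\gamma x=x$. Now cover the compact set by finitely many balls $B(x,\varepsilon_x/4)$.
\end{proof}

\subsection{The Weil--Petersson completion} \label{sub:WP}
Let $\overline{\Teich}$ be the completion of the Teichm\"uller space $\Teich$ of $\Sigma_g$ in the Weil--Petersson metric. It is a CAT(0) space whose points are marked nodal hyperbolic surfaces. The action of $\Mod(\Sigma_g)$ on it is semisimple, and the translates of a compact set cover it \cite{Mas76, Wol03, Yam04, DW03}. The space is a countable union of strata, one for each set of pinched curves, and the strata are manifolds of dimension at most $6g-6$. By the countable sum theorem, $\dim \overline{\Teich}=6g-6$.

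A point stabiliser is finite or preserves a multicurve, so it contains no pseudo-Anosov class. The orbits are also discrete. Indeed, suppose $\gamma_n x \to x$. By continuity of length functions, for large $n$ the element $\gamma_n$ preserves the set of curves pinched at $x$. The stabiliser of this set acts on the stratum of $x$ through a properly discontinuous group, so $\gamma_n x=x$ for large $n$. Thus $\overline{\Teich}$ satisfies hypothesis (i) of Theorem \ref{thmB}, and by Lemma \ref{lem:uniform} it satisfies (ii) as well.

\subsection{Polyhedral complexes} \label{sub:complexes}
Let $X$ be a CAT(0) polyhedral complex with finitely many isometry types of cells. Every action on $X$ by cellular isometries is semisimple \cite{Bri99}. It has discrete orbits, because an orbit meets each cell in a finite set and there are only finitely many shapes. For these actions hypothesis (i) of Theorem \ref{thmB} just says that no pseudo-Anosov class fixes a point.

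\subsection{The Siegel upper half space}
The group $\Mod(\Sigma_g)$ acts through $\Sp_{2g}(\Z)$ on a symmetric space of dimension $g(g+1)$, without a global fixed point. Twists about non-separating curves act as parabolic isometries, and the pseudo-Anosov classes in the Torelli group act trivially. Of the theorems in the introduction, only Theorem \ref{thmA} applies to this action.

\section{Periodic elements and the configurations they permute} \label{sec:periodic}

This section contains the two estimates which take us beyond Helly's theorem. The first concerns the braid group $B_{t+2}$ with its standard generators $\sigma_1,\dots,\sigma_{t+1}$. Put
\[ \alpha=\sigma_1\cdots\sigma_t, \qquad \beta=\sigma_1\cdots\sigma_{t+1}. \]
We have $\alpha\sigma_i\alpha^{-1}=\sigma_{i+1}$ for $i<t$, and $\beta\sigma_i\beta^{-1}=\sigma_{i+1}$ for $i \leq t$. The element $\alpha^{t+1}$ commutes with $\sigma_1,\dots,\sigma_t$. Hence conjugation by $\alpha$ cyclically permutes the $t+1$ elements $\sigma_1,\dots,\sigma_t,\alpha\sigma_t\alpha^{-1}$.

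\begin{prop} \label{prop:braid}
Let $t \geq 2$ and let $B_{t+2}$ act on $X$. Suppose that $\{\sigma_1,\dots,\sigma_{t-1}\}$ and $\{\alpha\}$ are neutral, and that $S=\{\sigma_1,\dots,\sigma_t\}$ is not neutral. Then $\lambda(B_{t+2}) \geq t$.
\end{prop}

Proposition \ref{prop:lambda}(v) only gives $t-1$. For $t=2$ the statement is a relative of Serre's lemma that if two isometries of a tree and their product have fixed points, then they have a common one \cite{Ser80}. In this case the bound is attained by the action on the hyperbolic plane through $B_4 \to B_3 \to \PSL_2(\Z)$.

\begin{proof}
Suppose that $\lambda(B_{t+2}) \leq t-1$, and put $\mu=\mu(S)>0$. Any set of standard generators which does not contain $t$ consecutive ones is neutral. Indeed, its maximal consecutive strings are conjugate into $\{\sigma_1,\dots,\sigma_{t-1}\}$ and commute with each other, so Lemma \ref{lem:commuting} applies.

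Let $S'$ be a conjugate of $S$. For a finite set $R \subseteq B_{t+2} \times [0,\infty)$ and $\varepsilon>0$, define the sublevel set
\[ U_\varepsilon(R)=\{x \mid d_{S'}(x)<\mu+\varepsilon, \text{ and } d_\gamma(x)<r+\varepsilon \text{ for all } (\gamma,r) \in R\}. \]
Call $R$ \emph{admissible for $S'$} if $U_\varepsilon(R)$ is non-empty for every $\varepsilon>0$.

\smallskip
\emph{Step 1: if $R$ is admissible and $s \in S'$, then $U_\varepsilon(R)$ meets $\{d_{S'\setminus\{s\}}<\mu\}$.}
As $S' \setminus \{s\}$ is neutral, there is a point $y$ with $d_{S'\setminus\{s\}}(y)<\mu/2$. Let $L$ be an upper bound for $d_{S'}(y)$ and for all $d_\gamma(y)$ with $(\gamma,r) \in R$. Choose $\tau \in (0,1)$ with $\tau L<\varepsilon/2$, then $0<\eta<\min\{\varepsilon/2,\tau\mu/2\}$, and then $x \in U_\eta(R)$. Let $z$ be the point of the geodesic $[x,y]$ with $d(x,z)=\tau d(x,y)$. By convexity,
\[ d_\gamma(z) \leq (1-\tau)(r+\eta)+\tau L<r+\varepsilon \]
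for $(\gamma,r) \in R$, and in the same way $d_{S'}(z)<\mu+\varepsilon$. So $z \in U_\varepsilon(R)$. Moreover,
\[ d_{S'\setminus\{s\}}(z) \leq (1-\tau)(\mu+\eta)+\tau\mu/2 \leq \mu+\eta-\tau\mu/2<\mu. \]

\smallskip
\emph{Step 2: the union of two admissible sets is admissible.}
Otherwise there are admissible sets $R_1, R_2$ and an $\varepsilon>0$ such that $U_\varepsilon(R_1)$ and $U_\varepsilon(R_2)$ are disjoint. Consider these two sets together with the $t$ sets $\{d_s<\mu\}$ for $s \in S'$. The latter have empty intersection, since $\mu(S')=\mu$. By Step 1, the nerve of this family is the suspension of the boundary of a $(t-1)$-simplex. This is a sphere of dimension $t-1$, contrary to our assumption on $\lambda$.

It follows that
\[ K(S')=\{\gamma \in B_{t+2} \mid \{(\gamma,0)\} \text{ is admissible for } S'\} \]
is a neutral subgroup. By construction, $K(\gamma S'\gamma^{-1})=\gamma K(S')\gamma^{-1}$.

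\smallskip
\emph{Step 3: if $S'$ and $S''$ are conjugates of $S$ with $\mu(S' \cup S'')=\mu$, then $K(S')=K(S'')$.}
The set $S'' \times \{\mu\}$ is admissible for $S'$. If $R$ is admissible for $S'$, then by Step 2 so is $R \cup (S'' \times \{\mu\})$, and this implies that $R$ is admissible for $S''$. The claim follows by symmetry.

\smallskip
\emph{Step 4: $K(S)$ is normal.}
Let $F=S \cup \alpha S\alpha^{-1}$ and $F'=S \cup \beta S\beta^{-1}$. Both have $t+1$ elements. Every $t$-element subset of $F$ is conjugate to $S$ by a power of $\alpha$. Every $t$-element subset of $F'=\{\sigma_1,\dots,\sigma_{t+1}\}$ is conjugate to $S$ or is neutral. Apply Proposition \ref{prop:lambda}(iii) to the sets $\{d_s<\mu+\varepsilon\}$, with $s$ running through $F$ or through $F'$. Since $\lambda(B_{t+2})<t$, we get $\mu(F)=\mu(F')=\mu$. By Step 3, both $\alpha$ and $\beta$ normalise $K(S)$. These two elements generate $B_{t+2}$, because $\alpha^{-1}\beta=\sigma_{t+1}$ and the other generators are its conjugates by powers of $\beta$.

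\smallskip
To finish, note that for $\varepsilon>0$ the set $\{d_F \leq \mu+\varepsilon\}$ is non-empty, closed, convex and $\alpha$-invariant. Since $\{\alpha\}$ is neutral, projecting onto this set shows that it contains points of arbitrarily small $\alpha$-displacement. Hence $\alpha \in K(S)$. In the quotient by $K(S)$ we then have $\sigma_1=\sigma_2$. Conjugating by $\beta$ shows that all the $\sigma_i$ become equal, and $\alpha=1$ gives $\sigma_1^t=1$. So $K(S)$ has finite index, and $B_{t+2}$ is neutral by Lemma \ref{lem:finite index}. This contradicts the hypothesis on $S$.
\end{proof}

From now on $g \geq 3$, and $G=\Mod(\Sigma_g)$ acts on $X$. A set of curves is called \emph{neutral} if the corresponding set of twists is. For a compact subsurface $N$, we write $G(N)$ for the subgroup of classes supported in $N$. We refer to \cite{FM12} for the standard facts about mapping class groups used below.

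View $\Sigma_g$ as the double of a disc with $g$ holes, arranged symmetrically around a circle and indexed by $\Z/g$. Let $a_i$ be the boundary of the $i$-th hole. Let $m_i$ be the double of the radial arc from this hole to the outer boundary, and let $b_i$ be the double of the straight arc from this hole to the next. A rotation $\rho \in G$ of order $g$ shifts all the indices by one.

Write $c_1,\dots,c_{2g}$ for the chain $m_1,a_1,b_1,a_2,b_2,\dots,b_{g-1},a_g$, and put $c_0=m_2$. These are the Humphries curves. The curve $c_0$ meets $c_4$ once, misses the other $c_i$, and is a boundary component of a regular neighbourhood of $c_1 \cup c_2 \cup c_3$. For $2 \leq j \leq g$, let $N_j$ be a regular neighbourhood of $c_1 \cup \dots \cup c_{2j}$. By Humphries' theorem, $G(N_j)$ is generated by the twists about $c_0,\dots,c_{2j}$. It contains the twists about $m_1,\dots,m_j$, and $G(N_g)=G$.

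For $v \in \Z/2g$ define sets of curves by
\[ P_{2i}=\{a_i,m_i\}, \qquad P_{2i+1}=\{b_i\}. \]
We call $I \subseteq \Z/2g$ \emph{neutral} if $\bigcup_{v \in I}P_v$ is neutral. An \emph{arc} is a non-empty proper subset of $\Z/2g$ consisting of consecutive elements. If $G$ is not neutral, then the arc obtained by omitting an odd element is not neutral.

The second estimate uses the following calculation \cite[Theorem 3.5]{AAFPP16}. For $0 \leq k \leq n-2$, let $\mathcal{N}(n,k)$ be the simplicial complex on $\Z/n$ whose maximal simplices are the sets of $k+1$ consecutive elements. Then
\begin{equation} \label{eq:arcs}
\mathcal{N}(n,k) \simeq \begin{cases} \bigvee^{n-k-1} S^{2l}, & \text{if } \frac{k}{n}=\frac{l}{l+1}, \\[2pt] S^{2l+1}, & \text{if } \frac{l}{l+1}<\frac{k}{n}<\frac{l+1}{l+2}, \end{cases}
\end{equation}
where $l \geq 0$ is an integer. In both cases $l+1 \leq n/(n-k)$.

\begin{prop} \label{prop:rotation}
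Suppose that $G$ is not neutral, and let $t$ be the least cardinality of a non-neutral arc. If $t \geq 2$, then
\[ \lambda(G) \geq 2g-1-\frac{4g}{t+1}. \]
\end{prop}

\begin{proof}
Let $K$ be the complex of neutral subsets of $\Z/2g$. The rotation $\rho$ shows that $K$ is invariant under translation by $2$. So the non-neutral arcs of length $t$ are either all $2g$ arcs of this length, or the $g$ arcs whose first element has a given parity. Call them $A_i$ for $i \in \Z/n$, in cyclic order, where $n=2g$ or $n=g$ respectively.

Every arc of length greater than $t$ contains some $A_i$. Distinct maximal arcs of a proper subset of $\Z/2g$ give commuting subgroups. By Lemma \ref{lem:commuting}, the $A_i$ are therefore precisely the minimal non-faces of $K$.

The Alexander dual $K^{\vee}$ is thus the union of the full simplices on the complements of the $A_i$, and it is homotopy equivalent to the nerve of this cover. A set $J \subseteq \Z/n$ is a simplex of the nerve if and only if some $v \in \Z/2g$ lies in no $A_i$ with $i \in J$. For fixed $v$, the indices $i$ with $v \in A_i$ are consecutive. The least number of them, as $v$ varies, is $u=t$ if $n=2g$, and $u=\lfloor t/2 \rfloor$ if $n=g$. By rotational symmetry the nerve is $\mathcal{N}(n,n-u-1)$.

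In both cases $1 \leq u \leq n-1$ and $n/(u+1) \leq 2g/(t+1)$. By \eqref{eq:arcs} there is an
\[ i \leq \frac{4g}{t+1}-1 \]
with $\widetilde{H}_i(K^{\vee};\Q) \neq 0$. Alexander duality \cite{BT09} gives $\widetilde{H}_{2g-3-i}(K;\Q) \neq 0$, so $\lambda(G) \geq 2g-2-i$ by Proposition \ref{prop:lambda}(iv).
\end{proof}

\section{The lower bound for arbitrary actions} \label{sec:general}

We first find a subsurface for which $\lambda$ is large compared to its size, and then count its disjoint translates.

\begin{lem} \label{lem:subsurface}
Let $2 \leq j \leq g$ and suppose that $G(N_j)$ is not neutral. Then there is a connected subsurface $N$ with connected complement which satisfies one of the following:
\begin{enumerate}[\rm (a)]
\item $N$ has one boundary component and genus $h$, where $1 \leq h \leq j$, and
\[ \lambda(G(N)) \geq \max\{2h-1, \tfrac{5}{3}h\}; \]
\item $N$ has two or three boundary components, the number $e=-\chi(N)$ satisfies $1 \leq e \leq 2j-1$, and $\lambda(G(N)) \geq e$.
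\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be a minimal non-neutral subset of $\{c_0,\dots,c_{2j}\}$, and let $s=|S|$. By Theorem \ref{thm:twists} we have $s \geq 2$. By Lemma \ref{lem:commuting} the intersection graph of $S$ is connected, so it is a tree. By Proposition \ref{prop:lambda}(v), we have $\lambda(G(N)) \geq s-1$ whenever $N$ contains the curves of $S$.

A regular neighbourhood of $r$ Humphries curves with connected intersection graph has Euler characteristic $1-r$, and the curves form a basis of its first homology. If they are independent in $H_1(\Sigma_g;\Z/2)$, then the complement of the neighbourhood is connected. The only relation among the Humphries curves in $H_1(\Sigma_g;\Z/2)$ is $c_0+c_1+c_3=0$.

Suppose first that $S$ contains both $c_0$ and $c_1$. Then $S=\{c_0,\dots,c_r\}$ with $4 \leq r \leq 2j$. Let $N$ be a regular neighbourhood of the chain $c_1,\dots,c_r$. It contains $c_0$ up to isotopy, so $\lambda(G(N)) \geq r$. If $r=2h$ is even then (a) holds, and if $r$ is odd then (b) holds with $e=r-1$.

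In the remaining cases the curves of $S$ are independent, so $s \leq 2j$. Let $N$ be their regular neighbourhood. It is obtained from the neighbourhood of a chain by attaching at most one band, so it has at most three boundary components. If it has two or three, then (b) holds with $e=s-1$.

Finally, suppose that $N$ has one boundary component, so that $s=2h$. If $h \geq 3$, then $2h-1 \geq \frac53 h$ and (a) holds. If $h \leq 2$, then $S$ is a chain, since the only other tree on two or four vertices is the star with three leaves, whose neighbourhood has genus one. We claim that $\lambda(G(N)) \geq 2h$ whenever $S$ is a chain of length $2h$.

To see this, take a regular neighbourhood of a chain of $2h+1$ curves and cap off one of its two boundary components. The result can be identified with $N$ so that the first $2h$ curves become $S$. This gives a homomorphism $B_{2h+2} \to G(N)$ sending $\sigma_1,\dots,\sigma_{2h}$ to the twists about the curves of $S$. By the chain relation, $\alpha^{4h+2}$ maps to the twist about $\partial N$, which is trivial if $h=g$. So $\{\alpha\}$ is neutral by Theorem \ref{thm:twists} and Lemma \ref{lem:finite index}. Since $S$ is minimal, Proposition \ref{prop:braid} applies with $t=2h$ and proves the claim. Hence (a) holds.
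\end{proof}

\begin{lem} \label{lem:packing}
Let $N$ be as in Lemma \ref{lem:subsurface}. In case {\rm (a)} the surface $\Sigma_g$ contains $\lfloor g/h \rfloor$ disjoint translates of $N$, and in case {\rm (b)} it contains $\lfloor (2g-2)/e \rfloor$. Both numbers are positive.
\end{lem}

\begin{proof}
By the classification of surfaces, every subsurface which is homeomorphic to $N$ and has connected complement is a translate of $N$. Case (a) is now clear.

In case (b) the complement of $N$ is not a disc, so $e \leq 2g-2$. Put $m=\lfloor (2g-2)/e \rfloor$. Glue $m$ copies of $N$ and one annulus into a cycle, using two boundary components of each piece. If $N$ has a third boundary component, glue these together in pairs. If one is left over, remove a disc from the annulus and glue it there. All gluings are to respect the orientations.

The resulting closed surface has Euler characteristic $-me$, except that it is $-me-1$ if a boundary component was left over. In that case $m$ and $e$ are both odd, so $me+1 \leq 2g-2$. Hence the genus is at most $g$, and we make it equal to $g$ by adding handles to the annulus. Each copy of $N$ has connected complement, since removing a vertex from a cycle leaves it connected.
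\end{proof}

\begin{thm} \label{thm:general}
Let $g \geq 3$. If $\Mod(\Sigma_g)$ acts on $X$ without a global fixed point, then $\dim X \geq \max\{g,\frac53(g-5)\}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:rescale} we may assume that $G$ is not neutral, and by Proposition \ref{prop:lambda}(i) it is enough to bound $\lambda(G)$. Groups supported on disjoint subsurfaces commute. So whenever $G(N_j)$ is not neutral, the two preceding lemmas and Proposition \ref{prop:lambda}(ii) give one of the inequalities
\begin{align}
\lambda(G) &\geq \max\{2h-1,\tfrac53 h\} \cdot \lfloor g/h \rfloor, & &1 \leq h \leq j, \label{eq:a} \\
\lambda(G) &\geq e \cdot \lfloor (2g-2)/e \rfloor, & &1 \leq e \leq \min\{2j-1, 2g-2\}. \label{eq:b}
\end{align}

Take $j=g$. In \eqref{eq:a}, writing $m=\lfloor g/h \rfloor \geq 1$, we have
\[ (2h-1)m \geq h(m+1)-1 \geq g. \]
In \eqref{eq:b}, the inequality $\lfloor x \rfloor>x/2$ for $x \geq 1$ gives $\lambda(G)>g-1$. Hence $\lambda(G) \geq g$ in both cases. This proves the theorem for $g \leq 12$, and we now assume $g \geq 13$.

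Suppose that $G(N_6)$ is not neutral, and take $j=6$. Then \eqref{eq:a} gives
\[ \lambda(G) \geq \tfrac53(g-h+1) \geq \tfrac53(g-5), \]
while \eqref{eq:b} gives
\[ \lambda(G) \geq 2g-1-e \geq 2g-12 \geq \tfrac53(g-5). \]

Suppose instead that $G(N_6)$ is neutral. Then the arc $\{2,3,\dots,12\} \subseteq \Z/2g$ is neutral. Every arc with at most $10$ elements is contained in an even translate of this one. So $t \geq 11$ in Proposition \ref{prop:rotation}, and we get $\lambda(G) \geq \frac53 g-1$.
\end{proof}

\section{Reducible subgroups and the bound \texorpdfstring{$6g-6$}{6g-6}} \label{sec:sharp}

In this section we show that, under the hypotheses of Theorem \ref{thmB}, a map of degree one on a finite cover of moduli space factors locally through $X$. We begin by constructing the target of this map.

Let $\Gamma$ be the kernel of the action of $G$ on $H_1(\Sigma_g;\Z/3)$. It is torsion-free and contains $T_c^3$ for every curve $c$. We use two results of Ivanov \cite{Iva92}. An element of $\Gamma$ which preserves a multicurve preserves each of its components, and an infinite subgroup of $G$ which contains no pseudo-Anosov class preserves a multicurve. Let $\Curv$ denote the curve complex.

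\begin{lem} \label{lem:cone}
If $H \leq \Gamma$ is non-trivial and contains no pseudo-Anosov class, then the fixed set $\Curv^H$ is contractible.
\end{lem}

\begin{proof}
By Ivanov's results, $\Curv^H$ is the full subcomplex spanned by the curves fixed by $H$, and it is non-empty. These curves do not fill $\Sigma_g$, since otherwise $H$ would be finite. So they fill a proper subsurface, which is preserved by $H$. An essential boundary component of this subsurface is fixed by $H$ and is disjoint from every fixed curve. Hence $\Curv^H$ is a cone.
\end{proof}

Let $\ell_c$ be the length function of a curve $c$ on $\Teich$. Fix $\varepsilon_0>0$ so small that any two curves of length less than $\varepsilon_0$ are disjoint, and that some surface has systole greater than $\varepsilon_0$. The \emph{thin part} $\Teich_0$ is the union of the open sets $\{\ell_c<\varepsilon_0\}$. Its complement, the \emph{thick part}, has non-empty interior, and is compact modulo $\Gamma$ by Mumford's criterion.

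The cover of $\Teich_0$ by the sets $\{\ell_c<\varepsilon_0\}$ is locally finite and has nerve $\Curv$. Fenchel--Nielsen coordinates show that its non-empty intersections are contractible. Hence the $\Gamma$-map
\[ \pi \colon \Teich_0 \to \Curv, \]
with barycentric coordinates proportional to $\max\{0,\varepsilon_0-\ell_c\}$, is a homotopy equivalence. Let $Y$ be the double mapping cylinder of
\[ \Teich \hookleftarrow \Teich_0 \xrightarrow{\ \pi\ } \Curv. \]
Then $Y \simeq \Teich$ is contractible. As $\Gamma$ acts freely on $\Teich$, we have $Y^H=\Curv^H$ for $H \neq 1$. By Lemma \ref{lem:cone}, the space $Y^H$ is thus contractible for every $H \leq \Gamma$ containing no pseudo-Anosov class.

\begin{lem} \label{lem:back}
Let $Z \subseteq X$ be the union of the $\Gamma$-translates of a compact set, and let $\varepsilon>0$. Suppose that for each $z \in Z$ the group $\langle \gamma \in \Gamma \mid d_\gamma(z)<\varepsilon \rangle$ contains no pseudo-Anosov class. Then there is a continuous $\Gamma$-map $\theta \colon Z \to Y$ such that $\gamma \in \Gamma$ fixes $\theta(z)$ whenever $d_\gamma(z)<\varepsilon/2$.
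\end{lem}

\begin{proof}
Choose $z_1,\dots,z_q \in Z$ such that the translates of the balls $B(z_i,\varepsilon/5)$ cover $Z$, and put $H_i=\langle \gamma \in \Gamma \mid d_\gamma(z_i)<\varepsilon \rangle$. For fixed $i$, the sets $\gamma H_iz_i$ belonging to distinct cosets $\gamma H_i$ are at distance at least $\varepsilon$ from each other. The functions
\[ z \longmapsto \max\{0,\ \varepsilon/5-d(z,\gamma H_iz_i)\} \]
therefore form a locally finite family, and at each point at most one of them is non-zero for each $i$. After normalising, they are the barycentric coordinates of a $\Gamma$-map
\[ Z \to J=\Gamma/H_1 \ast \dots \ast \Gamma/H_q. \]
Suppose that $d_{\gamma'}(z)<\varepsilon/2$ and $d(z,\gamma H_iz_i)<\varepsilon/5$. Then $\gamma H_iz_i$ and $\gamma'\gamma H_iz_i$ are at distance less than $\varepsilon$, so $\gamma'$ fixes the vertex $\gamma H_i$. Hence $\gamma'$ fixes the image of $z$ in $J$.

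The join $J$ is a $\Gamma$-CW complex whose isotropy groups contain no pseudo-Anosov class. Their fixed sets in $Y$ are contractible, so induction over the skeleta gives a $\Gamma$-map $J \to Y$. Let $\theta$ be the composite.
\end{proof}

\begin{thm} \label{thm:sharp}
Let $g \geq 3$. If an action of $\Mod(\Sigma_g)$ on $X$ satisfies hypothesis {\rm (i)} or {\rm (ii)} of Theorem \ref{thmB}, then $\dim X \geq 6g-6$. Equality holds for $X=\overline{\Teich}$, which satisfies both hypotheses.
\end{thm}

\begin{proof}
The last assertion was checked in Subsection \ref{sub:WP}. Put $n=6g-6$. Choose a compact smooth $n$-dimensional submanifold $M \subseteq \Teich/\Gamma$ whose interior contains the image of the thick part, and let $\widetilde{M} \subseteq \Teich$ be its preimage. Triangulate $M$ so finely that every simplex of $\partial\widetilde{M}$ lies in some set $\{\ell_c<\varepsilon_0\}$.

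For a simplex $\sigma$ of $\partial\widetilde{M}$, let $C(\sigma)$ be the set of curves $c$ with $\ell_c<\varepsilon_0$ on all of $\sigma$. This is a non-empty multicurve. For the other simplices of $\widetilde{M}$ put $C(\sigma)=\emptyset$. Let
\[ A(\sigma)=\langle T_c^3 \mid c \in C(\sigma) \rangle \leq \Gamma. \]
These assignments are equivariant, and $C(\tau) \supseteq C(\sigma)$ when $\tau$ is a face of $\sigma$.

\smallskip
\emph{Step 1: a map to $X$.}
Under hypothesis (i), Dehn twists have fixed points by Theorem \ref{thm:twists}, and we let $X(\sigma)$ be the fixed set of $A(\sigma)$. It is non-empty, as one sees by projecting successively onto the fixed sets of the commuting generators. Under hypothesis (ii) we let
\[ X(\sigma)=\{x \mid d_{T_c^3}(x)<\varepsilon/2 \text{ for all } c \in C(\sigma)\}, \]
which is non-empty by Theorem \ref{thm:twists} and Lemma \ref{lem:commuting}. In both cases $X(\sigma)$ is convex, and $X(\tau) \subseteq X(\sigma)$ when $\tau$ is a face of $\sigma$. Since $\Gamma$ acts freely on $\widetilde{M}$, induction over the skeleta gives a $\Gamma$-map $f \colon \widetilde{M} \to X$ with $f(\sigma) \subseteq X(\sigma)$ for all $\sigma$.

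\smallskip
\emph{Step 2: two homotopic maps to $Y$.}
The set $Z=f(\widetilde{M})$ satisfies the assumptions of Lemma \ref{lem:back}. Under (ii) we use the given $\varepsilon$, and under (i) we take $\varepsilon$ from Lemma \ref{lem:uniform}. Let $\theta \colon Z \to Y$ be the resulting map and put $\varphi=\theta \circ f$. Then $\varphi(\sigma) \subseteq Y^{A(\sigma)}$ for every $\sigma$.

Define a second $\Gamma$-map $\psi \colon \widetilde{M} \to Y$ as follows. Choose a collar of $\partial M$ in the image of the thin part and lift it to $\widetilde{M}$. Outside the collar, $\psi$ is the inclusion into $\Teich$. On each interval of the collar, $\psi$ first runs along that interval to its endpoint $y \in \partial\widetilde{M}$, and then along the mapping cylinder to $\pi(y)$. If $y \in \sigma \subseteq \partial\widetilde{M}$, then every curve which is short at $y$ is disjoint from or belongs to $C(\sigma)$. So $A(\sigma)$ fixes $\pi(y)$, and we again have $\psi(\sigma) \subseteq Y^{A(\sigma)}$ for every $\sigma$.

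The spaces $Y^{A(\sigma)}$ are contractible, and they lie in $\Curv$ when $\sigma \subseteq \partial\widetilde{M}$. Another induction over the skeleta shows that $\varphi$ and $\psi$ are $\Gamma$-homotopic as maps of pairs $(\widetilde{M},\partial\widetilde{M}) \to (Y,\Curv)$.

\smallskip
\emph{Step 3: the degree is one.}
Choose a closed ball in the interior of the thick part whose $\Gamma$-translates are disjoint, and let $B$ be its interior. The translates of $B$ form a locally finite family of open subsets of $Y$. Identifying them and collapsing their complement gives a $\Gamma$-invariant map
\[ \kappa \colon Y \to B^+ \cong S^n, \]
where $(-)^+$ denotes the one point compactification. Both $\kappa\varphi$ and $\kappa\psi$ descend to maps $M/\partial M \to S^n$, and these are homotopic by Step 2. We have $\psi^{-1}(B)=B$, on which $\psi$ is the identity. So both maps have mod $2$ degree one.

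\smallskip
\emph{Step 4: the factorisation.}
Let $W=\varphi^{-1}(B)$ and $V=\theta^{-1}(B)=f(W)$. The set $W$ is open in $\widetilde{M}\setminus\partial\widetilde{M}$ and disjoint from its other translates, so it embeds as an open subset of $M \setminus \partial M$. Let $D \subseteq \widetilde{M}$ be a compact set whose translates cover $\widetilde{M}$. Since $\varphi(D)$ meets only finitely many translates of $B$, the set $W$ meets only finitely many translates of $D$. So $W$ is contained in a compact set $P \subseteq \widetilde{M}$.

It follows that $V$ is an open subset of the compact set $f(P) \subseteq X$, and that $f \colon W \to V$ and $\theta \colon V \to B$ are proper. The map of degree one induced by $\kappa\varphi$ thus factors as
\[ M/\partial M \longrightarrow W^+ \longrightarrow V^+ \longrightarrow B^+. \]
Therefore the \v{C}ech cohomology group $\check{H}^n(V^+;\Z/2)$ is non-zero, and
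\[ n \leq \dim V^+ \leq \dim f(P) \leq \dim X. \qedhere \]
\end{proof}

\begin{cor} \label{cor:complexes}
Let $g \geq 3$, and let $\Mod(\Sigma_g)$ act by cellular isometries on a CAT(0) polyhedral complex $X$ with finitely many isometry types of cells. If every pseudo-Anosov class has unbounded orbits, then $\dim X \geq 6g-6$. This applies in particular if $X$ is equivariantly quasi-isometric to the curve graph or the pants graph.
\end{cor}

\begin{proof}
By Subsection \ref{sub:complexes}, hypothesis (i) holds. Pseudo-Anosov classes have unbounded orbits in the curve graph \cite{MM99}, and hence in the pants graph, which has a coarsely Lipschitz equivariant map to the curve graph.
\end{proof}

Without discreteness the map $\theta$ is not available, but the curve complex still gives a bound.

\begin{prop} \label{prop:positive}
Let $g \geq 3$, and let $\Mod(\Sigma_g)$ act on $X$ so that every pseudo-Anosov class has positive translation length. Then $\dim X \geq 2g-1$.
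\end{prop}

\begin{proof}
Let $K$ be the simplicial complex of finite neutral sets of curves. By Theorem \ref{thm:twists} and Lemma \ref{lem:commuting}, it contains $\Curv$. For a simplex $S$ of $K$, the group $A_S=\langle T_c^3 \mid c \in S \rangle$ is neutral, so it contains no pseudo-Anosov class. To a simplex $S_0 \subset \dots \subset S_k$ of the barycentric subdivision of $K$ we assign the complex $\Curv^{A_{S_0}}$, which is contractible by Lemma \ref{lem:cone}. This assignment preserves inclusions, so it carries a map $r \colon K \to \Curv$. On the subdivision of $\Curv$ it also carries the identity. Hence $r|_{\Curv}$ is homotopic to the identity, and the homology of $\Curv$ injects into that of $K$.

By Harer \cite{Har86}, we have $H_{2g-2}(\Curv;\Q) \neq 0$. So some finite full subcomplex of $K$ has non-zero rational homology in degree $2g-2$. The result follows from parts (i) and (iv) of Proposition \ref{prop:lambda}.
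\end{proof}

\section{Low genus and the remaining gap}

Table \ref{t:bounds} lists our lower bounds for some values of $g$. The entries of the last row are sharp, and they are also upper bounds for $\fd(g)$.

\begin{table}[h!]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Genus $g$ & 3 & 4 & 5 & 13 & 20 & 50 \\ \hline
No global fixed point (Theorem \ref{thmA}) & 3 & 4 & 5 & 14 & 25 & 75 \\ \hline
Actions as in Proposition \ref{prop:positive} & 5 & 7 & 9 & 25 & 39 & 99 \\ \hline
Actions as in Theorem \ref{thmB} & 12 & 18 & 24 & 72 & 114 & 294 \\ \hline
\end{tabular}
\medskip
\caption{Lower bounds for the dimension of $X$.}
\label{t:bounds}
\end{table}

\begin{rem}
The constant $\frac53$ comes from a single case of Lemma \ref{lem:subsurface}, in which $S$ consists of six curves filling a subsurface of genus $3$ and does not form a chain. We do not have an analogue of Proposition \ref{prop:braid} for this configuration. We also do not know whether $\fd(g)=6g-6$. By Theorem \ref{thmB}, a semisimple action with discrete orbits in any smaller dimension must have a point fixed by a pseudo-Anosov class.
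\end{rem}

\end{document}
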